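\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LNDP}{\textup{LNDP}$^\star$}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tM}{\widetilde M}

\title{Tight Bounds for Edge Counting and Degree Queries\\ under Local Node Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under local node differential privacy, every node of a graph sends a randomized report about its edges, and the reports must jointly hide the edges of any one node. Raskhodnikova, Smith, Wagaman and Zavyalov introduced this model and gave an algorithm for linear queries about a blurred degree distribution.

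We characterize the best noninteractive error for \emph{every} workload of linear queries about the exact degree distribution, for $\eps\le1$ and $\delta\le c\eps/n$. The answer is a H\"older variant of the $\gamma_2$ factorization norm. On graphs of maximum degree $D$, our upper and lower bounds on the error per query differ by a factor of $O(\log^{3/2}(2+\min\{D,\log(1/\delta)\}))$. For counting edges we find the optimal error up to a constant factor:
\[
\Theta\Big(\min\Big\{nD,\ \frac{D\sqrt n+n\sqrt{\min\{D,\log(1/\delta)\}}}{\eps}\Big\}\Big).
\]
In particular, the term $D\sqrt n$ is necessary, which answers the first open question of their paper. We also show that two rounds of interaction can reduce the error by a polynomial factor.
\end{abstract}

\section{Introduction}

In a social or contact network, each participant knows their own connections, and often nobody is trusted to hold them all. Raskhodnikova, Smith, Wagaman and Zavyalov~\cite{RSWZa} formalized privacy for this setting as \emph{local node differential privacy}. They gave algorithms for statistics of the degree distribution and proved some of them optimal. The optimal error for general queries was left undetermined. Even for the number of edges of an arbitrary graph, the known bounds were $\Omega(n/\eps)$ and $O(n^{3/2}/\eps)$.

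The obstacle to lower bounds is that every edge is seen twice. A change that one endpoint cannot afford to report may be reported, in small increments, by the many nodes at the other ends. We show how to account for both views, and obtain nearly matching bounds for all linear queries.

\paragraph{The model} We work in the noninteractive model of \cite{RSWZa}, denoted \LNDP\ (Definition~\ref{def:lndp}). Each of the $n$ nodes sends one report, computed from its neighborhood and public randomness. The joint law of the reports must be $(\eps,\delta)$-indistinguishable on graphs that differ only in the edges at one node.

\paragraph{Problem formulation} A graph is \emph{$D$-bounded} if its degrees $d_u$ are at most $D$. The choice $D=n-1$ allows all graphs. A \emph{workload} of $k$ linear queries is a matrix $M$ with columns $M(0),\dots,M(D)\in\R^k$, and its answer on $G$ is $M(G)=\frac1n\sum_u M(d_u)$. The \emph{error} of an algorithm $\cA$ is
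\[
\max_{G\ D\text{-bounded}}\ \max_{i\in[k]}\ \E\,|\cA(G)_i-M_i(G)|.
\]
Its \emph{$\ell_\infty$ error} is the larger quantity with $\max_i$ inside the expectation. Privacy is required on all graphs. We write $\ell=\ln(1/\delta)$, with $\ell=\infty$ for $\delta=0$.

\subsection{Our Contributions}

\paragraph{The optimal error for linear queries}
Let $\gamma_2(M)=\min\{\|L\|_{2\to\infty}\|R\|_{1\to2}:LR=M\}$, where the two norms are the largest Euclidean length of a row and of a column. The main theorem of \cite{RSWZa} first \emph{blurs} the degrees, by rounding them randomly to multiples of a parameter $s$. It answers $M$ on the blurred distribution with $\ell_\infty$ error
\begin{equation}\label{eq:old}
O\Big(\gamma_2(M)\sqrt{\log 2k}\,\Big(\frac1{\sqrt n}+\frac1s\Big)\frac{\sqrt\ell}{\eps}\Big).
\end{equation}
To state the bound that replaces \eqref{eq:old}, define
\[
\omega(s)=\sqrt{\min\{n,\ s+s^2/\ell\}},\qquad\text{so that}\qquad
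\frac1{\omega(s)}=\Theta\Big(\frac1{\sqrt n}+\min\Big\{\frac1{\sqrt s},\frac{\sqrt\ell}{s}\Big\}\Big).
\]
Let $\|M\|_\omega$ be the least value of $\|L\|_{2\to\infty}$ over all factorizations
\[
M(d)=M(0)+LR(d)\qquad\text{with}\qquad\|R(d)-R(d')\|_2\le\omega(|d-d'|)\ \text{ for all }d,d'.
\]
With $\|\cdot\|_\infty$ denoting the largest absolute entry, put
\[
\Gamma(M)=\min_{\tM}\Big\{\|M-\tM\|_\infty+\frac{\|\tM\|_\omega}{\eps}\Big\}.
\]

\begin{theorem}[Linear queries]\label{thm:main}
Let $1\le D<n$, $0<\eps\le1$, $0\le\delta\le1/e$ and $J=\log(2+\min\{D,\ell\})$. The following hold for every workload $M$.
\begin{enumerate}
\item[(a)] There is an $(\eps,\delta)$-\LNDP\ algorithm with error $O(J^{3/2}\,\Gamma(M))$ and $\ell_\infty$ error $O(J^{3/2}\sqrt{\log2k}\;\Gamma(M))$. Its nodes use only their degrees.
\item[(b)] If $n\ge n_0$ and $\delta\le c_0\eps/n$, where $n_0$ and $c_0>0$ are absolute constants, then every $(\eps,\delta)$-\LNDP\ algorithm has error $\Omega(\Gamma(M))$.
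\end{enumerate}
\end{theorem}

For $\delta=1/\mathrm{poly}(n)$, the bounds on the error differ by $O((\log\log n)^{3/2})$. The theorem also covers pure privacy. It implies that nodes gain almost nothing on linear queries from seeing their edge lists instead of their degrees, although they gain a lot on other tasks~\cite{RSWZa}.

For the blurred problem itself, Corollary~\ref{cor:blur} improves \eqref{eq:old} to $O(\gamma_2(M)\sqrt{\log2k}/(\eps\,\omega(s)))$. By part (b), this is optimal up to a constant for a blurred threshold query whenever $\eps\,\omega(s)\ge1$.

Blurring at a single scale can be far from optimal. Consider the truncated average degrees $M_i(d)=\min\{d,i\}$ for $i\le\sqrt n$. Blurring has bias $\Omega(\min\{s,\sqrt n\})$ and $\gamma_2(M)\ge\lfloor\sqrt n\rfloor$, so \eqref{eq:old} guarantees at best $n^{1/4}$. The consecutive differences of $M$ form a triangular all-ones matrix, whose $\gamma_2$ norm is $O(\log n)$. Hence $\Gamma(M)=O(\sqrt\ell\log n/\eps)$.

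\paragraph{Counting edges} Here no gap remains.

\begin{theorem}[Edge counting]\label{thm:edges}
Let $n\ge n_0$, $1\le D<n$, $0<\eps\le1$ and $0\le\delta\le c_0\eps/n$. The optimal error of an $(\eps,\delta)$-\LNDP\ algorithm for the number of edges of a $D$-bounded graph is
\[
\Theta\Big(\frac{nD}{1+\eps\,\omega(D)}\Big)=\Theta\Big(\min\Big\{nD,\ \frac{D\sqrt n+n\sqrt{\min\{D,\ell\}}}{\eps}\Big\}\Big).
\]
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
 & Earlier upper bound & Earlier lower bound & Theorem~\ref{thm:edges}\\
\midrule
$\delta>0$ & $O\big((D\sqrt n+n)\sqrt\ell/\eps\big)$ & $\Omega(n/\eps)$ & $\Theta\big((D\sqrt n+n\sqrt{\min\{D,\ell\}})/\eps\big)$\\
$\delta=0$ & $O(n^{3/2}/\eps)$ & $\Omega(n/\eps^2)$ for $D=n-1$ & $\Theta(n\sqrt D/\eps)$\\
\bottomrule
\end{tabular}
\caption{Error for counting edges. All entries are capped at $nD$. The earlier bounds are from \cite{RSWZa}.}
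\end{table}

\paragraph{Interaction} It was also asked in \cite{RSWZa} whether interaction can reduce the error. Theorem~\ref{thm:main} gives a short positive answer: Theorem~\ref{thm:interaction} exhibits a promise problem with error $O(n^{-1/12})$ in two rounds and $\Omega(1)$ in one.

\subsection{Our Techniques}

\paragraph{Algorithms} The upper bound is the easier half. At scale $s$, only about $\omega(s)^2$ randomly chosen nodes report, and each applies a pure randomizer to its blurred degree. A general workload is split into scales by linear interpolation.

\paragraph{Edge counting} We include the edge $uv$ with probability $\theta+a_u+a_v$, for hidden parameters $\theta$ and $a_u$. Raising $\theta$ can change the law of a node's report quickly. From that node's point of view, however, raising $\theta$ is the same as raising $a_u$. Integrating by parts in $a_u$ therefore bounds the node's contribution by the \emph{range} of its likelihood ratio, which is $O(\eps)$. The price is one correction term per edge, involving the reports of both endpoints. These terms are orthogonal, so their total is small.

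\paragraph{General workloads} We split each degree into a hidden level and a shift by $0$ or $s$, realized by different sets of neighbors. We then bound the information that the reports carry about correlations between the two, using a single map $\Phi$ from levels to a Hilbert space. The Hahn--Banach theorem turns accuracy into a factorization of $M(d+s)-M(d)$ through $\Phi$. Averaging over $s$ recovers $M$ up to a linear function of the degree, and the edge-counting bound controls that function.

\subsection{Related Work}

Besides the bounds in the table, \cite{RSWZa} prove an $\Omega(n^{3/2}/\eps)$ bound for counting edges when nodes see only their degrees. The same authors later proved an $\Omega(n^{k-1/2})$ bound for counting $k$-node subgraphs of maximum degree at least two~\cite{RSWZb}. That result excludes the single edge. It embeds an inner product in a graph and reuses two stored reports per node, following the mix-and-match method of Eden, Liu, Raskhodnikova and Smith~\cite{ELRS}. The graph in our Lemma~\ref{lem:diff} extends this construction from two levels to many, and Step~2 of its proof is an inner-product argument in the spirit of \cite{DN,RSWZb}.

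Edmonds, Nikolov and Ullman~\cite{ENU} characterized noninteractive local privacy for tabular data by the approximate $\gamma_2$ norm, and Theorem~\ref{thm:main} is a counterpart for graphs. Our algorithm combines the blurring of \cite{RSWZa} with a standard vector randomizer (see \cite{DJW,ENU}). The edge-counting proof adapts the van Trees inequality~\cite{GL}, which was applied to tabular local privacy in \cite{BCO}. Lemma~\ref{lem:budget} is modeled on Montgomery-Smith's estimate for Rademacher sums~\cite{MS}. Separations between one and two rounds for tabular data go back to \cite{KLNRS}.

\subsection{Open Questions}

We do not know whether the factor $J^{3/2}$ in Theorem~\ref{thm:main} can be removed, and the $\ell_\infty$ error has a further gap of $\sqrt{\log2k}$. Our lower bounds assume $\delta=O(\eps/n)$, whereas the subgraph bound of \cite{RSWZb} allows constant $\delta$. Finally, it remains open whether interaction helps for edge counting.

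\subsection{Organization}

Section~\ref{sec:prelim} gives definitions, Section~\ref{sec:alg} the algorithms, and Section~\ref{sec:lb} the lower bounds. Section~\ref{sec:int} treats interaction.

\section{Local Node Differential Privacy}\label{sec:prelim}

Two graphs on $[n]$ are \emph{node neighbors} if they differ only in edges incident to one node. Two laws $P,Q$ are \emph{$(\eps,\delta)$-indistinguishable} if $P(A)\le e^\eps Q(A)+\delta$ and $Q(A)\le e^\eps P(A)+\delta$ for all events $A$.

\begin{definition}[\LNDP~\cite{RSWZa}]\label{def:lndp}
An algorithm draws public randomness $\rho$. Each node then independently sends a report whose law depends on the node, its neighborhood and $\rho$. The output is computed from $\rho$ and the reports. The algorithm is \emph{$(\eps,\delta)$-\LNDP} if, for every $\rho$, the laws of the report vector on node neighbors are $(\eps,\delta)$-indistinguishable.
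\end{definition}

We use three standard privacy facts~\cite{DR,KOV}. Privacy parameters add under composition. A composition of $t$ releases that are each $(\eta,0)$-private is $(\eta\sqrt{2t\ell}+t\eta^2/2,\delta)$-private. Gaussian noise of deviation $O(\Delta\sqrt\ell/\eps)$ makes a vector of $\ell_2$ sensitivity $\Delta$ $(\eps,\delta)$-private. We also use the Paley--Zygmund inequality
\begin{equation}\label{eq:pz}
\Pr\big[|X|\ge\tfrac12\|X\|_2\big]\ge\tfrac9{16}\,\|X\|_2^4/\|X\|_4^4 .
\end{equation}

The function $\omega$ is nondecreasing, $\omega(s)/s$ is nonincreasing, and $\sqrt s\le\omega(s)\le\sqrt2\,s$ for $1\le s\le n$. We apply $\|\cdot\|_\omega$ and $\Gamma$ to workloads indexed by any integer interval. Both are invariant under translating the interval.

\begin{lemma}[Properties of $\Gamma$]\label{lem:gamma}
\begin{enumerate}
\item[(a)] $\|M\|_\omega=\gamma_2(\partial M)$, where $\partial M$ has the columns $(M(d')-M(d))/\omega(d'-d)$ for $d<d'$. Hence $\|\cdot\|_\omega$ and $\Gamma$ are seminorms that vanish on constant workloads.
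\item[(b)] Restricting to a subinterval does not increase $\Gamma$. If the domain is a union of two intersecting intervals $I_1,I_2$, then $\Gamma(M)\le\Gamma(M|_{I_1})+\Gamma(M|_{I_2})$.
\item[(c)] $|M_i(d)-M_i(d')|\le(2+\eps\,\omega(|d-d'|))\,\Gamma(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a factorization of $M$ gives $\partial M=L\,\partial R$, and the columns of $\partial R$ have length at most one. Conversely, if $\partial M=LR'$ with $\|R'\|_{1\to2}\le1$, take $R(d)=L^+(M(d)-M(0))$. The columns of $\partial R=L^+LR'$ are orthogonal projections of those of $R'$.

For (b), composing $M$ with a $1$-Lipschitz map of the index does not increase $\Gamma$, because $\omega$ is nondecreasing. For $d_0\in I_1\cap I_2$, write $M(d)=M(\min\{d,d_0\})+M(\max\{d,d_0\})-M(d_0)$. Part (c) follows from the definitions and Cauchy--Schwarz.
\end{proof}

\section{Algorithmic Tool: Sampled Blurry Reports}\label{sec:alg}

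A random vector $Z$ is \emph{$\sigma$-subgaussian} if $\E e^{\langle y,Z\rangle}\le e^{\sigma^2\|y\|_2^2/2}$ for all $y$. A map on the nonnegative integers is \emph{$s$-linear} if it is affine between consecutive multiples of $s$.

\begin{lemma}[One scale]\label{lem:scale}
Let $\eps\le1$ and $\delta\le1/e$, and let $U$ be an $s$-linear map with $\|U(d)\|_2\le K$ for all $d$. There is an $(\eps,\delta)$-\LNDP\ algorithm, using only degrees, that outputs $\frac1n\sum_uU(d_u)+Z$, where $Z$ is $O(K/(\eps\,\omega(s)))$-subgaussian.
\end{lemma}

\begin{proof}
Let $\eta=\eps/32$ and $t=\lceil\omega(s)^2\rceil\le n$. The public randomness selects $t$ distinct nodes uniformly. A selected node $u$ rounds $d_u$ to one of the two adjacent multiples $\hat d$ of $s$, with $\E\hat d=d_u$. It draws a standard Gaussian vector $g_u$ and a sign $\tau_u$ with conditional mean
\[
\eta\,\frac{\|U(\hat d)\|_2}{K}\,\sign\langle g_u,U(\hat d)\rangle,
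\]
and sends $(g_u,\tau_u)$. The server outputs $\frac{K\sqrt{\pi/2}}{\eta t}\sum_u\tau_ug_u$.

\emph{(Privacy.)} Condition on the $g_u$, which are independent of the graph. Then $\Pr[\tau_u=\pm1]=(1\pm\eta\psi(d_u))/2$, where $|\psi|\le1$ and $\psi$ is $(2/s)$-Lipschitz. The rewired node has privacy loss at most $4\eta$. Every other degree changes by at most one, so every other selected node has loss at most $4\eta/s$. If $s\le\ell$, then $t\le2s$, and these losses total at most $8\eta$. If $s>\ell$, then $t\le4s^2/\ell$, and advanced composition bounds them by $(13\eta,\delta)$.

\emph{(Accuracy.)} We have $\E[\tau_ug_u]=\eta\sqrt{2/\pi}\,U(d_u)/K$. For a unit vector $y$, the variable $|\langle\tau_ug_u,y\rangle|$ is the absolute value of a standard Gaussian. So, given the sample, the output differs from the sample mean of $U(d_u)$ by an $O(K/(\eta\sqrt t))$-subgaussian vector. By Hoeffding's bound for sampling without replacement~\cite{Hoe}, the sample mean differs from the true mean by a $(K/\sqrt t)$-subgaussian vector.
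\end{proof}

\begin{corollary}[Blurred queries]\label{cor:blur}
A workload $M$ indexed by the multiples of $s$ can be answered on the blurred degree distribution with $\ell_\infty$ error $O(\gamma_2(M)\sqrt{\log2k}/(\eps\,\omega(s)))$.
\end{corollary}

\begin{proof}
Take an optimal factorization $M=LR$. Apply Lemma~\ref{lem:scale} to the $s$-linear interpolation of $R$, and multiply the output by $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\tM(d)=\tM(0)+LR(d)$ attain $\Gamma(M)$, with $R(0)=0$, and set $R(d)=R(D)$ for $d>D$. It suffices to estimate $\frac1n\sum_uR(d_u)$ with $O(J^{3/2}/\eps)$-subgaussian noise.

Let $R^s$ be the $s$-linear map that agrees with $R$ on the multiples of $s$. It is within $\omega(s)$ of $R$ and is $(\omega(s)/s)$-Lipschitz. Let $s^*$ be the least power of two that is at least $\min\{D,\sqrt{n\ell}\}$. Since $R^1=R$, summing over powers of two gives
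\[
R=R^{s^*}+\sum_{s<s^*}(R^s-R^{2s}).
\]
The term of scale $s$ is $s$-linear and has norm at most $3\omega(s)$. This includes the first term, because $\omega(D)\le\omega(s^*)$. Lemma~\ref{lem:scale} estimates the mean of any one term with $O(1/\eps)$-subgaussian noise.

The terms of the sum with $\ell\le s\le\sqrt n$, if there are any, can be handled together. They telescope to a map $U=R^{s_1}-R^{2s_2}$ with $\ell\le s_1\le s_2\le\sqrt n$. This map has norm $O(\sqrt{n/\ell})$ and is $O(1/\sqrt\ell)$-Lipschitz, so the vector $(U(d_u))_u$ has $\ell_2$ sensitivity $O(\sqrt{n/\ell})$. Each node adds Gaussian noise of deviation $O(\sqrt n/\eps)$ to $U(d_u)$, and the average again has $O(1/\eps)$-subgaussian noise.

This leaves $J'=O(J)$ estimates. Run them independently, each with parameters $(\eps/J',\delta/J')$. Since $\ln(J'/\delta)=O(\ell)$, this changes $\omega$ by at most a constant factor. The total noise is $O(\sqrt{J'}\cdot J'/\eps)$-subgaussian.
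\end{proof}

\section{Lower Bounds on the Error of \LNDP\ Algorithms}\label{sec:lb}

Throughout this section, $n$ is large, $\eps\le1$ and $\delta\le c_0\eps/n$, with $c_0\le1/8$.

We may assume that $\eps\ge n^{-1/2}$. Indeed, an algorithm remains private when $\eps$ is raised to $n^{-1/2}$, and this changes the claimed bounds by at most a constant factor. For Theorem~\ref{thm:edges} this is clear. For Theorem~\ref{thm:main}, Lemma~\ref{lem:gamma}(c) shows that $\Gamma(M)=\Theta(\max_{i,d,d'}|M_i(d)-M_i(d')|)$ for all $\eps\le n^{-1/2}$. Thus $\delta\le\eps^3/8$ and $n\delta\le c_0$.

We identify laws with their densities and write $H(p,q)=\|\sqrt p-\sqrt q\|_2$ for the Hellinger distance.

\subsection{How a Node's Privacy Budget Can Be Shared}

\begin{lemma}[Indistinguishable products]\label{lem:budget}
If $P=\bigotimes_up_u$ and $Q=\bigotimes_uq_u$ are $(\eps,\delta)$-indistinguishable, then the vector $h=(H(p_u,q_u))_u$ is a sum of nonnegative vectors $h'+h''$ with $\|h'\|_1=O(\eps)$ and $\|h''\|_2=O(\eps/\sqrt\ell)$.
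\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:dual}
\sum_ut_uh_u\le8\eps\qquad\text{whenever }t_u\in[0,1]\text{ and }\|t\|_2^2\le\ell/4.
\end{equation}
Let $h_u^+=\|(\sqrt{p_u}-\sqrt{q_u})_+\|_2$, and ignore coordinates where it is zero. Put $z_u=(1-\sqrt{q_u/p_u})_+/h_u^+$, with $z_u=0$ where $p_u=0$. Then $\E_{p_u}z_u^2=1$ and $\E_{p_u}z_u-\E_{q_u}z_u\ge h_u^+$. Hence the nonnegative function
\[
g=\prod_u\frac{1+t_uz_u}{1+t_u\E_{p_u}z_u}
\]
satisfies $\E_Pg=1$, $\E_Pg^2\le e^{\|t\|_2^2}$ and $\E_Qg\le\exp(-\frac12\sum t_uh_u^+)$. The measure $(P-e^\eps Q)_+$ has mass at most $\delta$ and is dominated by $P$. By Cauchy--Schwarz,
\[
1\le e^\eps\,\E_Qg+\sqrt{\delta\,\E_Pg^2}\le e^\eps\,\E_Qg+\delta^{3/8}\le e^\eps\,\E_Qg+\eps/2 .
\]
Therefore $\sum t_uh_u^+\le4\eps$. Adding the same bound with $P$ and $Q$ exchanged gives \eqref{eq:dual}.

Let $h'$ keep the $r=\lfloor\ell/4\rfloor\ge1$ largest entries of $h$, or all entries if there are fewer. By \eqref{eq:dual}, $\|h'\|_1\le8\eps$, so the entries of $h''=h-h'$ are at most $8\eps/r$. If $\|h''\|_2>8\eps/\sqrt r$, then $t=\sqrt r\,h''/\|h''\|_2$ violates \eqref{eq:dual}.
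\end{proof}

We now fix the class of graphs to be used. Let $b=\min\{D,\lfloor n/8\rfloor\}$ and $m=b\lfloor n/(8b)\rfloor$, so that $b\ge D/9$ and $n/16\le m\le n/8$. Let $V_1=[m]$ and $V_2=[n]\setminus V_1$, and divide $V_1$ into \emph{groups} of size $b$. The set $V_2$ is independent. The set $V_1$ is either independent or a clique, and this choice is fixed in advance. Only edges between the two sides vary.

Given $\rho$, let $p_u^x$ be the law of the report of $u$ when its neighborhood on the opposite side is $x$. For $u,v$ on opposite sides, put
\[
h_{uv}=\max_xH\big(p_u^{x\cup\{v\}},p_u^{x\setminus\{v\}}\big).
\]
For a family $B=(B_u)_u$, where $B_u$ is a subset of the side opposite to $u$, define
\[
\cost(B)=\sum_u\Big[\min\Big\{\eps,\sum_{v\in B_u}h_{uv}\Big\}^2+\sum_{v\in B_u}(h_{uv}^2+h_{vu}^2)\Big].
\]
Call the reports \emph{tame} if all ratios $p_u^x/p_u^{x'}$ lie in $[e^{-C\eps},e^{C\eps}]$ for an absolute constant $C$. For tame reports these ratios are $1+O(\eps)$, and $\int(p_u^x-p_u^{x'})^2/p_u^{x''}=O(H(p_u^x,p_u^{x'})^2)$.

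\begin{lemma}[Taming an algorithm]\label{lem:tame}
The reports of an $(\eps,\delta)$-\LNDP\ algorithm can be made tame while changing their joint law by at most $2n\delta$ in total variation, on every graph in the class. The new reports satisfy:
\begin{enumerate}
\item[(a)] $\sum_uh_{uv}^2=O(\eps^2)$ for every $v$.
\item[(b)] Let $1\le s\le n$, and let $B$ be random and independent of $\rho$, with $|B_u|\le s$ and $\Pr[v\in B_u]\le2s/n$ for all $u,v$. Then $\E\cost(B)=O(\eps^2\omega(s)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\rho$ and $v$. For each $u$ opposite to $v$, choose a set $x_u$ attaining $h_{uv}$. The families $(x_u\cup\{v\})_u$ and $(x_u\setminus\{v\})_u$ define two node-neighboring graphs. So Lemma~\ref{lem:budget} gives a splitting $h_{uv}=h'_{uv}+h''_{uv}$ with
\begin{equation}\label{eq:split}
\sum_uh'_{uv}=O(\eps),\qquad\sum_u(h''_{uv})^2=O(\eps^2/\ell).
\end{equation}

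Rewiring $u$ shows that $p_u^x$ and $p_u^\varnothing$ are $(\eps,\delta)$-indistinguishable. Clip $p_u^x$ pointwise to $[e^{-\eps}p_u^\varnothing,e^\eps p_u^\varnothing]$, which adds and removes mass at most $\delta$ each, and then normalize. The result is tame and within $2\delta$ of $p_u^x$ in total variation. Clipping does not increase Hellinger distances. Normalizing at most triples them, since $\|f/\|f\|-g/\|g\|\|\le2\|f-g\|/\|f\|$. Hence a splitting as in \eqref{eq:split} still exists, and (a) follows.

For (b), part (a) shows that the terms $h_{uv}^2+h_{vu}^2$ contribute $O(s\eps^2)$ in expectation. The other terms total at most $n\eps^2$. They are also bounded using
\[
\min\Big\{\eps,\sum_{v\in B_u}h_{uv}\Big\}^2\le2\eps\sum_{v\in B_u}h'_{uv}+2s\sum_{v\in B_u}(h''_{uv})^2 .
\]
By \eqref{eq:split}, the sum of the right side over $u$ has expectation $O(\eps^2(s+s^2/\ell))$.
\end{proof}

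Both hard instances assign to each group an ordered list of \emph{helpers} in $V_2$. The lists have a common length, are disjoint, and are otherwise uniformly random, independently of $\rho$. We write $Z$ for $\rho$ together with the lists, and we reveal $Z$ to the server.

\subsection{Error Needed for Counting Edges}

Let $V_1$ be independent, and give each group $b$ helpers. Let $\mathcal E$ be the set of the $mb$ pairs formed by a node of $V_1$ and a helper of its group, and let $B_u=\{v:uv\in\mathcal E\}$. Lemma~\ref{lem:tame}(b) applies to $B$ with $s=b$. Put $\Lambda=1+\eps\,\omega(D)$.

\begin{lemma}[Uncertainty of the edge count]\label{lem:edges}
There is a random $D$-bounded graph with edges in $\mathcal E$ and edge count $X$ such that the following holds. If the reports are tame and $\E\cost(B)=O(\eps^2\omega(D)^2)$, then every estimate $\hat X$ computed from $Z$ and the reports satisfies
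\[
\Pr\big[|\hat X-X|\ge c_1nD/\Lambda\big]\ge c_1 .
\]
Here $c_1>0$ depends only on the constants in the hypotheses.
\end{lemma}

\begin{proof}
Let $\varphi(a)=6\sin^2(3\pi a)$ on $[0,1/3]$ and $S=-\varphi'/\varphi$. For $a\sim\varphi$ we have $\E S(a)^2=O(1)$, and $\E\psi'(a)=\E[S(a)\psi(a)]$ for smooth $\psi$. Draw $a_0$ and all $a_u$ independently from $\varphi$, and put $\theta=a_0/\Lambda$. Include each $e=uv\in\mathcal E$ independently with probability $\theta+a_u+a_v$. Let $x\in\{0,1\}^{\mathcal E}$ describe the graph, let $x_u$ be the neighborhood of $u$, and let $Y=(Y_u)_u$ be the reports.

For a function $\Psi(x)$, let $\Delta_e\Psi$ be its value at $x_e=1$ minus its value at $x_e=0$. Given $Z$ and the parameters, $\partial_\theta\E\Psi=\sum_e\E\Delta_e\Psi$ and $\partial_{a_u}\E\Psi=\sum_{e\ni u}\E\Delta_e\Psi$. Integrating by parts gives
\begin{equation}\label{eq:ibp}
\E[\Lambda S(a_0)\Psi]=\E\sum_{e}\Delta_e\Psi,\qquad\E[S(a_u)\Psi]=\E\sum_{e\ni u}\Delta_e\Psi,
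\end{equation}
and both identities hold conditionally on $Z$.

\emph{Step 1: the effect of one edge.} Define the following functions of $Y_u$:
\[
\xi_{uv}=\frac{p_u^{x_u\cup\{v\}}-p_u^{x_u\setminus\{v\}}}{p_u^{x_u}},\qquad z_u=1-\frac{p_u^\varnothing}{p_u^{x_u}}.
\]
Given $(Z,x)$, they have mean zero, they are bounded by $O(\eps)$, and $\|\xi_{uv}\|_2=O(h_{uv})$.

Fix a bounded function $F(Z,Y)$. Let $\bar F(x)=\E[F\mid Z,x]$ and $\Psi_u(x)=\E[Fz_u\mid Z,x]$. Thus $\Psi_u$ is the integral of $F$ against the product of the report laws, with the factor of $u$ replaced by $p_u^{x_u}-p_u^\varnothing$. Changing $x_e$, for $e=uv$, affects only the factors of $u$ and $v$. With $\sigma_e=2x_e-1$, this gives
\begin{align}
\Delta_e\bar F&=\E\big[F\,(\xi_{uv}+\xi_{vu}-\sigma_e\xi_{uv}\xi_{vu})\mid Z,x\big],\label{eq:dF}\\
\Delta_e\Psi_u&=\E\big[F\,(\xi_{uv}+z_u\xi_{vu}-\sigma_e\xi_{uv}\xi_{vu})\mid Z,x\big].\label{eq:dPsi}
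\end{align}
For example, the multiplier in \eqref{eq:dPsi} is $(z_u+\xi_{uv})(1+\xi_{vu})-z_u$ when $x_e=0$, and $z_u-(z_u-\xi_{uv})(1-\xi_{vu})$ when $x_e=1$.

\emph{Step 2: a small score.} Let $I_u=1$ if $\sum_{v\in B_u}h_{uv}>\eps$, and $I_u=0$ otherwise. This depends only on $Z$. The second identity in \eqref{eq:ibp}, applied to $\Psi_u$, and \eqref{eq:dPsi} give
\[
\E\Big[F\sum_{v\in B_u}\xi_{uv}\Bigm|Z\Big]=\E\Big[F\Big(S(a_u)z_u+\sum_{v\in B_u}(\sigma_{uv}\xi_{uv}\xi_{vu}-z_u\xi_{vu})\Big)\Bigm|Z\Big].
\]
Sum \eqref{eq:dF} over $e$, and make this substitution for every $u$ with $I_u=1$. By the first identity in \eqref{eq:ibp},
\begin{equation}\label{eq:score}
\E[F\,\Lambda S(a_0)]=\E[FW],\qquad W=\sum_uW_u+\sum_{uv\in\mathcal E}W_{uv},
\end{equation}
where
\begin{align*}
W_u&=I_uS(a_u)z_u+(1-I_u)\sum_{v\in B_u}\xi_{uv},\\
W_{uv}&=(I_u+I_v-1)\sigma_{uv}\xi_{uv}\xi_{vu}-I_uz_u\xi_{vu}-I_vz_v\xi_{uv}.
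\end{align*}
Given $(Z,a,x)$, the reports are independent. Each $W_u$ is a centered function of $Y_u$. Each $W_{uv}$ is a sum of products of a centered function of $Y_u$ and a centered function of $Y_v$. So all these terms have conditional mean zero and are pairwise orthogonal. Given $Z$, we have $\|W_u\|_2=O(\min\{\eps,\sum_{v\in B_u}h_{uv}\})$ and $\|W_{uv}\|_2=O(h_{uv}+h_{vu})$. Hence
\[
\E[W\mid Z,a,x]=0,\qquad\E W^2=O(\E\cost(B))=O(\Lambda^2).
\]

\emph{Step 3: the estimation error.} Put $V=\Lambda S(a_0)-W$, so that $\|V\|_2=O(\Lambda)$. By \eqref{eq:score}, $V$ is orthogonal to every bounded function of $(Z,Y)$. On the other hand, $\E[XW]=0$, and \eqref{eq:ibp} gives $\E[XV]=mb$. Draw $X'$ afresh from the conditional law of $X$ given $(Z,Y)$. Then $\E[(X-X')V]=mb$, so
\[
\|X-X'\|_2=\Omega(mb/\Lambda).
\]
The fluctuation of $X$ is the sum of three parts, coming from the edge coins, from $mb\theta$, and from $b\sum_ua_u$. Their $L_4$ norms are $O(\sqrt{mb})$, $O(mb/\Lambda)$ and $O(b\sqrt m)$. Since $\Lambda=O(\sqrt m)$, we get $\|X-X'\|_4=O(mb/\Lambda)$. By \eqref{eq:pz}, $|X-X'|=\Omega(mb/\Lambda)$ with probability $\Omega(1)$. The pairs $(\hat X,X)$ and $(\hat X,X')$ have the same law, and $mb=\Omega(nD)$. The lemma follows.
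\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
For the lower bound, tame the algorithm and apply Lemma~\ref{lem:edges}. If $c_0\le c_1/4$, the original algorithm errs by $c_1nD/\Lambda$ with probability at least $c_1-2n\delta\ge c_1/2$. For the upper bound, either output zero or apply Lemma~\ref{lem:scale} with $s=D$ and $U(d)=\frac n2\min\{d,D\}$.
\end{proof}

\subsection{Error Needed for Linear Queries}

Fix an $(\eps,\delta)$-\LNDP\ algorithm $\cA$ with error at most $\alpha>0$ for $M$. Let $\gamma>0$ be a sufficiently small absolute constant, and let $c_0\le\gamma/2$. We replace the reports of $\cA$ by the tame ones of Lemma~\ref{lem:tame}. By Markov's inequality, each query on each $D$-bounded graph in the class is then answered to within $\alpha/\gamma=O(\alpha)$, except with probability $2\gamma$.

Write $\nabla_sM(d)=M(d+s)-M(d)$ for $0\le d\le D-s$.

\begin{lemma}[Accuracy yields a factorization]\label{lem:diff}
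$\Gamma(\nabla_sM)=O(\alpha)$ for every $1\le s\le\lceil D/4\rceil$.
\end{lemma}

\begin{proof}
We use lists of $r$ helpers and a degree offset $o$, in one of two settings:
\begin{itemize}
\item $V_1$ is independent, $o=0$ and $r=\min\{D,n-b\}$;
\item only when $D>n-b$: $V_1$ is a clique, $o=b-1$ and $r=D-o$.
\end{itemize}
If $b<D$, there is a single group, so in every case the lists fit in $V_2$. We bound $\Gamma$ for the restriction of $\nabla_sM$ to $\{o,\dots,o+r-s\}$. When both settings occur, the two intervals intersect and cover the domain. So this suffices, by Lemma~\ref{lem:gamma}(b).

Give each $u\in V_1$ a \emph{level} $\lambda_u\in\{0,\dots,r-s\}$ and a sign $\chi_u$. In the graph $G(\chi,\lambda)$, node $u$ is joined to the first $\lambda_u$ helpers of its list, and also to the last $s$ helpers if $\chi_u=1$. This graph is $D$-bounded.

Let $Y$ consist of two independent reports of each $u\in V_1$, one for each sign, and one report of each node of $V_2$ other than the last $s$ helpers of each list. The law of $Y$ does not depend on $\chi$. The neighborhoods of the omitted helpers are determined by $Z$ and $\chi$. So from $(Z,Y,\chi)$ one can simulate $\cA$ on both $G(\chi,\lambda)$ and $G(-\chi,\lambda)$.

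Fix a query $i$, and let $g(d)=\nabla_sM_i(o+d)-\nabla_sM_i(o)$. In the difference of the two true answers, the contribution of each node of $V_2$ either cancels or is determined by $\chi$. Since $m\ge n/16$, we obtain from $(Z,Y,\chi)$ an estimate of
\begin{equation}\label{eq:T}
T(\chi,\lambda)=\frac1m\sum_{u\in V_1}\chi_u\,g(\lambda_u)
\end{equation}
that is correct to within $O(\alpha)$, except with probability $4\gamma$.

\emph{Step 1: a map into Hilbert space.} Fix $Z$, a node $u\in V_1$ with helpers $v_1,v_2,\dots$, and the levels of all other nodes. Let $Q_d$ be the law of $Y$ when $\lambda_u=d$. Then
\[
Q_d/Q_0=f_{u,d}\prod_{j\le d}(1+\xi_j),
\]
where $f_{u,d}$ is the likelihood ratio of the two reports of $u$, and $\xi_j$ is a function of the report of $v_j$. Under $Q_0$ these reports are independent, $\E\xi_j=0$, and $\E\xi_j^2\le\beta_j:=Ch_{v_ju}^2$ for an absolute constant $C$.

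The $\xi_j$ depend on the other levels, but $\beta_j$ and $f_{u,d}$ do not. With independent uniform signs $\zeta_j$, define
\[
\phi_u(d)=f_{u,d}\prod_{j\le d}\big(1+\sqrt{\beta_j}\,\zeta_j\big)\in L_2 .
\]
Expand the products over sets $I$ of indices, with $\max\varnothing=0$. For every real vector $\mu$,
\begin{equation}\label{eq:dominate}
\int\frac{(\sum_d\mu(d)Q_d)^2}{Q_0}=\sum_I\Big(\prod_{j\in I}\E\xi_j^2\Big)\Big\|\sum_{d\ge\max I}\mu(d)f_{u,d}\Big\|_2^2\le\Big\|\sum_d\mu(d)\phi_u(d)\Big\|_2^2 .
\end{equation}

By Lemma~\ref{lem:tame}(a), $\sum_j\beta_j=O(1)$. By tameness, $f_{u,d}=O(1)$. So $\|\phi_u(d)\|_2=O(1)$, and for $d<d'$,
\[
\|\phi_u(d')-\phi_u(d)\|_2^2=O\Big(\|f_{u,d'}-f_{u,d}\|_2^2+\sum_{d<j\le d'}\beta_j\Big).
\]
Tameness and the triangle inequality for $H$ give $\|f_{u,d'}-f_{u,d}\|_2=O(\min\{\eps,\sum_{d<j\le d'}h_{uv_j}\})$.

Let $\Phi(d)=(\phi_u(d))_{u\in V_1}$, regarded as a vector in the Hilbert space with squared norm $\E_Z\sum_u\|\cdot\|_2^2$. Apply Lemma~\ref{lem:tame}(b) with $B_u=\{v_{d+1},\dots,v_{d'}\}$ for $u\in V_1$, and $B_u=\varnothing$ otherwise. It gives
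\begin{equation}\label{eq:modulus}
\|\Phi(d')-\Phi(d)\|=O(\eps\,\omega(d'-d)).
\end{equation}
The map $\Phi$ does not depend on the query $i$. We write $\Phi\mu=\sum_d\mu(d)\Phi(d)$.

\emph{Step 2: $\|g\|_\infty=O(\alpha\sqrt m)$.} Fix $d\ge1$. Choose the levels independently and uniformly from $\{0,d\}$, and choose $\chi$ uniformly and independently of them. Draw $\lambda'$ afresh from the conditional law of $\lambda$ given $(Z,Y)$.

We have $\Pr[\lambda_u\ne\lambda'_u]=2\E[p(1-p)]$, where $p$ is the posterior probability that $\lambda_u=d$. By concavity, this can only decrease if we also condition on the other levels. Cauchy--Schwarz and \eqref{eq:dominate} then give
\[
\Pr[\lambda_u\ne\lambda'_u]\ge\E\int\frac{Q_0Q_d}{Q_0+Q_d}\ge\E\,\frac1{1+\int Q_d^2/Q_0}=\Omega(1).
\]
So $\lambda$ and $\lambda'$ differ in $\Omega(m)$ places with probability $\Omega(1)$. The signs are independent of both. By \eqref{eq:pz}, $|T(\chi,\lambda)-T(\chi,\lambda')|=\Omega(|g(d)|/\sqrt m)$ with probability at least an absolute constant. But the estimate of \eqref{eq:T} is within $O(\alpha)$ of both values, except with probability $8\gamma$. For small $\gamma$, this proves the claim.

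\emph{Step 3: a bound on correlations.} We claim that
\begin{equation}\label{eq:functional}
|\langle\mu,g\rangle|=O(\alpha)\,\big(\|\mu\|_1+\|\Phi\mu\|\big)\qquad\text{whenever }\textstyle\sum_d\mu(d)=0 .
\end{equation}
By homogeneity, it suffices to show that $|\langle\mu,g\rangle|=O(\alpha)$ when $\|\mu\|_1\le1/2$ and $\|\Phi\mu\|\le1/10$. Let $\nu$ be the probability distribution obtained from $|\mu|$ by putting the remaining mass on level $0$. Draw the pairs $(\chi_u,\lambda_u)$ independently, in one of two ways:
\[
\text{(i)}\ \ \Pr[\chi,d]=\tfrac12\big(\nu(d)+\chi\mu(d)\big),\qquad\qquad\text{(ii)}\ \ \Pr[\chi,d]=\tfrac12\nu(d).
\]
The two laws have the same marginals. So the KL divergence between the resulting laws of $(Z,Y,\chi)$ is the mutual information $I(\chi;Y\mid Z)$ under (i). By the chain rule and the independence of the pairs,
\[
I(\chi;Y\mid Z)\le\sum_uI(\chi_u;Y\mid Z,\lambda_{-u})\le\sum_u\E\int\frac{(\sum_d\mu(d)Q_d)^2}{\sum_d\nu(d)Q_d}\le2\|\Phi\mu\|^2 .
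\]
The second step bounds KL divergence by chi-squared divergence. The third uses $\nu(0)\ge1/2$ and \eqref{eq:dominate}. By Pinsker's inequality, the two laws are within $1/10$ in total variation.

The mean of $T$ is $\langle\mu,g\rangle$ under (i) and zero under (ii). By Step~2, its standard deviation is $O(\alpha)$ in both cases. So in each case the estimate of $T$ lies within $O(\alpha)$ of the mean with probability at least $0.9$. This forces $|\langle\mu,g\rangle|=O(\alpha)$.

\emph{Step 4: the factorization.} By \eqref{eq:functional}, the map $(\mu,\Phi\mu)\mapsto\langle\mu,g\rangle$ is a functional of norm $O(\alpha)$ on a subspace of the direct sum of $\ell_1$ and the span of $\Phi$. Extend it by Hahn--Banach. We obtain vectors $e_i$ and $L_i$ with $\|e_i\|_\infty=O(\alpha)$ and $\|L_i\|=O(\alpha)$, such that $\langle\mu,g\rangle=\langle\mu,e_i\rangle+\langle L_i,\Phi\mu\rangle$ whenever $\sum_d\mu(d)=0$. In other words,
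\[
\nabla_sM_i(o+d)-e_i(d)-\langle L_i,\Phi(d)\rangle\quad\text{does not depend on }d.
\]
This holds for every query with the same $\Phi$. Together with \eqref{eq:modulus}, it gives $\Gamma=O(\alpha)$ on the interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We first show that $M$ is close to a linear workload, and then bound the slope.

\emph{Removing a linear part.} Let $w=\lceil D/4\rceil$ and $A(d)=\frac1w\sum_{s=0}^{w-1}M(d+s)$ for $0\le d\le D-w+1$. By Lemma~\ref{lem:diff}, we can write $\nabla_wM=w\kappa+M'+M''$. Here $\kappa\in\R^k$ is constant, $\|M'\|_\infty=O(\alpha)$, $M''(0)=0$ and $\|M''\|_\omega=O(\eps\alpha)$. Since $A(d+1)-A(d)=\nabla_wM(d)/w$,
\[
A(d)-A(0)-\kappa d=\frac1w\sum_{j<d}M'(j)+\frac1w\sum_{j<d}M''(j).
\]
The first term on the right has entries $O(\alpha)$. For the second, the column of its matrix $\partial$ indexed by $d<d'$ is a combination of columns of $\partial M''$, with coefficients of total size at most
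\[
\frac{(d'-d)\,\omega(D)}{w\,\omega(d'-d)}\le\frac Dw\le4 .
\]
By Lemma~\ref{lem:gamma}(a), its seminorm $\|\cdot\|_\omega$ is at most $4\|M''\|_\omega$. Hence $\Gamma(A-\kappa d)=O(\alpha)$, where $\kappa d$ denotes the workload $d\mapsto\kappa d$. Moreover,
\begin{align*}
M(d)&=A(d)-\frac1w\sum_{s=1}^{w-1}\nabla_sM(d)&&(0\le d\le D-w+1),\\
M(d)&=A(d-w+1)+\frac1w\sum_{s=1}^{w-1}\nabla_sM(d-s)&&(w-1\le d\le D).
\end{align*}
These two intervals intersect. Lemmas~\ref{lem:diff} and~\ref{lem:gamma} now give
\begin{equation}\label{eq:affine}
\Gamma(M-\kappa d)=O(\alpha).
\end{equation}

\emph{Bounding the slope.} Choose $i$ with $|\kappa_i|=\|\kappa\|_\infty$. By \eqref{eq:affine}, $M_i(d)$ is within $O(\alpha)$ of $\kappa_id+f(d)$ plus a known constant, where $f(0)=0$ and $|f(d)-f(d')|\le K\omega(|d-d'|)$ for some $K=\Theta(\eps\alpha)$. Set $f(d)=f(D)$ for $d>D$.

Take $V_1$ independent, and add the following to the tame reports of $\cA$. The public randomness selects $t=\lceil\omega(D)^2\rceil$ distinct nodes uniformly, and each of them also sends a sign with mean $\eps f(d_u)/(2K\omega(D))$. The rescaled average of the signs is an unbiased estimate of $\frac1n\sum_uf(d_u)$, with variance $O(K^2/\eps^2)=O(\alpha^2)$.

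The enlarged reports are still tame. The value $h_{uv}$ increases by $O(\eps/\omega(D))$ for selected $u$ and is otherwise unchanged. So for the family $B$ of Lemma~\ref{lem:edges}, the expected cost is
\[
O\big(\eps^2\omega(D)^2+t\eps^2+tb\,\eps^2/\omega(D)^2\big)=O(\eps^2\omega(D)^2),
\]
using $b\le\omega(D)^2$. The constants here do not depend on $\gamma$.

Subtracting the estimate for $f$ from the answer of $\cA$ gives $2\kappa_iX/n$ to within $O(\alpha)$, except with probability $3\gamma$. For $3\gamma<c_1$, Lemma~\ref{lem:edges} implies $\|\kappa\|_\infty D/\Lambda=O(\alpha)$. Finally, the workload $\kappa d$ has largest entry $\|\kappa\|_\infty D$, and $\|\kappa d\|_\omega=\|\kappa\|_\infty D/\omega(D)$. Hence
\[
\Gamma(\kappa d)\le\|\kappa\|_\infty D\min\{1,1/(\eps\,\omega(D))\}\le2\|\kappa\|_\infty D/\Lambda=O(\alpha).
\]
With \eqref{eq:affine}, this gives $\Gamma(M)=O(\alpha)$.
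\end{proof}

\section{Separating Noninteractive and Interactive LNDP}\label{sec:int}

In the interactive model of \cite{RSWZa}, reports may depend on earlier rounds, and the whole transcript must be private. In the following problem, one half of the graph selects a query about the other half.

\begin{theorem}[Two rounds versus one]\label{thm:interaction}
For large $n$, there is a promise problem on $2n$-node graphs, with answers in $[-1,1]$, that a two-round $(1,0)$-LNDP algorithm solves with expected error $O(n^{-1/12})$. Every $(1,\delta)$-\LNDP\ algorithm with $\delta\le c_0/n$ has expected error $\Omega(1)$ on it.
\end{theorem}

\begin{proof}
Let $s$ be a power of two in $(n^{1/6}/2,\,n^{1/6}]$, and let $\mathsf H$ be a Hadamard matrix of order $k=s^2$. Let $M$ be the $s$-linear workload whose column at $(2j-1)s$ is the $j$th column of $\mathsf H$ for $j\in[k]$, and which vanishes at all other multiples of $s$. The input is a disjoint union of graphs $G_1,G_2$ on two public halves of the nodes. The graph $G_2$ is promised to be regular of degree $2i\lceil n^{0.6}\rceil$ for some $i\in[k]$. The required answer is $M_i(G_1)$.

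\emph{(Two rounds.)} Apply Lemma~\ref{lem:scale} twice, with privacy parameters $(1/2,0)$. The first round estimates the average degree of $G_2$ with $O(\sqrt n)$-subgaussian noise. This identifies $i$, except with probability $e^{-\Omega(n^{0.2})}$. The second round estimates $M_i(G_1)$ with error $O(1/\sqrt s)$. The server clips the result to $[-1,1]$.

\emph{(One round.)} Given the reports from $G_1$, the server can simulate the reports from $G_2$ for each $i$. This yields a $(1,\delta)$-\LNDP\ algorithm for the whole workload $M$, with the same error. By Theorem~\ref{thm:main}(b), it suffices to show that $\Gamma(M)\ge1/4$.

Suppose that $\|M-\tM\|_\infty\le1/4$. The matrix $\mathsf H'$ with columns $\tM((2j-1)s)-\tM((2j-2)s)$ is then entrywise within $1/2$ of $\mathsf H$. So
\[
k^2/2\le\langle\mathsf H,\mathsf H'\rangle\le\sqrt k\,\|\mathsf H'\|_{\mathrm{tr}}\le k^{3/2}\gamma_2(\mathsf H').
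\]
Hence $\|\tM\|_\omega\ge\gamma_2(\mathsf H')/\omega(s)\ge s/(2\omega(s))>1/4$.
\end{proof}

\end{document}
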